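\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\rC}{{\rm C}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rW}{{\rm W}}
\newcommand{\ri}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{Regularity at all collisions of the electronic\\ reduced densities and density matrices\\ for molecules with fixed nuclei.}
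\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho_k$ and $\gamma_k$, $0<k<N$, be the reduced densities and density matrices of a bound state of an $N$-electron molecule. Near any collision point, we show that they belong to $\rC^{\nu,1}$, with $\nu$ given explicitly by the vanishing orders of the state at two-particle collisions. They do not belong to $\rC^{\nu+1}$ if the state is bosonic or fermionic. This symmetry assumption is not needed for $\rho_k$, $\gamma_1$ and $\gamma_{N-1}$, but it cannot be removed in general. We also compute leading singular terms and obtain the fifth order cusp of $\gamma_1$ for every $N$.
\end{abstract}

\section{Introduction.}

The reduced densities $\rho_k$ and density matrices $\gamma_k$ of a molecular bound state are basic objects of Density Functional Theory. They are real analytic as long as their arguments differ from each other and from the nuclear positions \cite{fhhs2,hs1,j}. How regular are they at the other points?

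For $\gamma_{N-1}(x;x')$, Jecko and No\^us \cite{jn2}, improving on \cite{jn1}, found the exact regularity and the leading singularity at the points where all coincidences are of the type $x_i=x_j'$. They use the structure of the state at two-particle collisions \cite{fhhs4}. For $k<N-1$, the integral defining $\gamma_k$ meets collisions of three or more particles, and they leave the other densities and density matrices open.

Several results are known for $k=1$. Cioslowski \cite{c} predicted a cusp $|x-x'|^5$ for $\gamma_1$. Hearnshaw and Sobolev \cite{hs2} estimated the derivatives of $\gamma_1$, and Hearnshaw \cite{he} proved that $\gamma_1\in\rC^{4,1}$ away from the nuclei. Indirect information on the singularity comes from the decay of the eigenvalues of $\gamma_1$, see \cite{so1} and, for states vanishing at the electronic collisions, \cite{so2,fso}. The density $\rho_1$ near a nucleus is described in \cite{fhhs3}. Here we treat all $k$ and all points.

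We use the framework of \cite{jn2}. For $N>1$, distinct $R_1,\dots,R_L\in\R^3$ and positive $Z_1,\dots,Z_L$, let
\[
H=-\Delta+V,\qquad V(z)=\sum_{i<j}\frac1{|z_i-z_j|}-\sum_{j=1}^N\sum_{m=1}^L\frac{Z_m}{|z_j-R_m|}+E_0,\qquad z\in\R^{3N},
\]
where the constant $E_0$ is the nuclear repulsion. We fix a bound state, that is a nonzero $\psi\in\rW^{2,2}(\R^{3N})$ with $H\psi=E\psi$. No decay is assumed. For $0<k<N$, we write $z=(x;y)$ with $x=(x_1;\dots;x_k)$ and $y=(y_{k+1};\dots;y_N)$, and set
\[
\gamma_k(x;x')=\int_{\R^{3(N-k)}}\psi(x;y)\,\overline{\psi(x';y)}\,dy,\qquad \rho_k(x)=\gamma_k(x;x).
\]

A \emph{pair} $a$ consists of two electrons $i<j$ (we then write $a=ij$) or of an electron $j$ and a nucleus $m$. In these two cases we set
\[
(w_a(z);e_a;m_a)=(z_i-z_j;\,1;\,2)\qquad\text{and}\qquad (w_a(z);e_a;m_a)=(z_j-R_m;\,-Z_m;\,1),
\]
so that $V=E_0+\sum_ae_a|w_a|^{-1}$. Let $\Sigma_a=\{w_a=0\}$, let $\Sigma=\bigcup_a\Sigma_a$, and let $\Sigma_a^\circ$ be the set of points of $\Sigma_a$ that lie in no other $\Sigma_b$. By \cite[Theorem 1.4 and Remark 1.6]{fhhs4}, near each point of $\Sigma_a^\circ$,
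\begin{equation}\label{eq:fhhs}
\psi=\varphi_1+|w_a|\,\varphi_2\quad\text{with real analytic }\varphi_1,\varphi_2.
\end{equation}
The \emph{valuation} $n_a\in\N$ is the vanishing order of $\varphi_2$ along $\Sigma_a$. This is the relevant valuation of \cite{jn1,jn2}. We shall see that it depends on $a$ only and that it is also the vanishing order of $\psi$ along $\Sigma_a$. Let $\iota_aw\in\R^{3N}$ be the displacement of the first electron of $a$ by $w\in\R^3$. We shall also see that, for \emph{every} $z\in\Sigma_a$, the limit
\begin{equation}\label{eq:Y}
Y_a(z;w)=\lim_{t\to0^+}t^{-n_a}\,\psi(z+t\,\iota_aw)
\end{equation}
exists and is a harmonic polynomial in $w$, homogeneous of degree $n_a$. We set
\[
c_a=\frac{e_a}{2m_a(n_a+1)}.
\]

Now let $f=\rho_k$ or $f=\gamma_k$. A pair is \emph{internal} if it contains none of the electrons $k+1,\dots,N$. A \emph{collision} $\alpha$ for $f$ is given by an affine map $w_\alpha$ of the variables of $f$, and has an \emph{order} $\nu_\alpha$, as in the following table.
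\begin{center}
\begin{tabular}{c|l|c|l}
$f$ & collision $\alpha$ & $w_\alpha$ & $\nu_\alpha$\\ \hline
$\rho_k$ & internal pair $a$ & $w_a(x)$ & $2n_a$\\
$\gamma_k$ & internal pair $a$, on the left & $w_a(x)$ & $n_a$\\
$\gamma_k$ & internal pair $a$, on the right & $w_a(x')$ & $n_a$\\
$\gamma_k$ & external collision $[i,j]$, $1\le i,j\le k$ & $x_i-x_j'$ & $4+\min_{\ell>k}(n_{i\ell}+n_{j\ell})$
\end{tabular}
\end{center}
Collisions of the first three kinds are called internal. We say that $\alpha$ \emph{occurs} at the points of $\Lambda_\alpha=\{w_\alpha=0\}$, and we denote by $\Lambda_\alpha^\circ$ the set of points where only $\alpha$ occurs. Our main result is

\begin{theorem}\label{th:main}
Let $0<k<N$ and let $f=\rho_k$ or $f=\gamma_k$. Let $\hat u$ be any point at which some collision occurs, and let $\nu$ be the smallest order of the collisions occurring at $\hat u$.
\begin{enumerate}
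\item The function $f$ belongs to $\rC^{\nu,1}$ near $\hat u$.
\item It belongs to $\rC^{\nu+1}$ on no neighbourhood of $\hat u$ in each of the following cases:
\begin{enumerate}
\item $f=\rho_k$, $f=\gamma_1$ or $f=\gamma_{N-1}$;
\item $\psi$ is bosonic or fermionic;
\item some collision of order $\nu$ occurring at $\hat u$ is not of the form $[i,j]$ with $i\ne j$.
\end{enumerate}
\item The conclusion of 2 is false in general. For $N=4$, $L=1$ and large $Z_1$, there is a bound state such that $\gamma_2\in\rC^{\nu+1}$ near every point $\hat u\in\Lambda^\circ_{[1,2]}$.
\end{enumerate}
\end{theorem}

To describe the leading singularity, we define $K_\alpha(u;w)$ for $u\in\Lambda_\alpha$ and $w\in\R^3$. For the first three lines of the table, it is respectively
\begin{gather}
2c_a|w|\int|Y_a(x;y;w)|^2\,dy,\label{eq:Krho}\\
c_a|w|\int Y_a(x;y;w)\,\overline{\psi(x';y)}\,dy,\qquad
c_a|w|\int\psi(x;y)\,\overline{Y_a(x';y;w)}\,dy.\label{eq:Kint}
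\end{gather}
For $\alpha=[i,j]$, with $p=\nu_\alpha-4$, it is
\begin{equation}\label{eq:Kext}
-\frac{2^p\,\pi}{(2p+6)!}\sum_{\substack{\ell>k\\ n_{i\ell}+n_{j\ell}=p}}n_{i\ell}!\;n_{j\ell}!\int_{y_\ell=x_i}
Y_{i\ell}(x;y;\partial_w)\,\overline Y_{j\ell}(x';y;-\partial_w)\,|w|^{2p+5}\,d\tilde y.
\end{equation}
Here $\tilde y$ denotes $y$ without its component $y_\ell$ (there is no integration if $k=N-1$), and $\overline Y$ is the polynomial with conjugate coefficients. In all cases, $K_\alpha(u;\cdot)$ is $|w|$ times a homogeneous polynomial of degree $\nu_\alpha$.

Let $\pr_\alpha$ be the orthogonal projection onto $\Lambda_\alpha$. Choose a smooth, compactly supported function $\eta_\alpha$ with integral $1$ on the vector space parallel to $\Lambda_\alpha$, and set
\begin{equation}\label{eq:T}
T_\alpha(v)=\int K_\alpha\bigl(\pr_\alpha v+|w_\alpha(v)|\,\xi\,;\,w_\alpha(v)\bigr)\,\eta_\alpha(\xi)\,d\xi.
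\end{equation}
The average is omitted if $\Lambda_\alpha$ is a point.

\begin{theorem}\label{th:exp}
In the setting of Theorem~\ref{th:main}, assume that $\nu\ge1$ or that only one collision occurs at $\hat u$. Let $\cA_0$ be the set of collisions of order $\nu$ occurring at $\hat u$. Then, near $\hat u$,
\begin{equation}\label{eq:exp}
f=\sum_{\alpha\in\cA_0}T_\alpha+S,\qquad\text{with }S\in\rC^{\nu+1,\theta}\text{ for all }\theta\in\,]0;1[.
\end{equation}
If the coefficients of $K_\alpha(u;\cdot)$ are smooth near $u=\hat u$, one may replace $T_\alpha(v)$ by $K_\alpha(\pr_\alpha v;w_\alpha(v))$. These coefficients are always real analytic on $\Lambda_\alpha^\circ$.
\end{theorem}

\begin{remark}\label{r:main}
Let us compare these statements with earlier ones.
\begin{enumerate}
\item The main theorem of \cite{jn2} concerns $\gamma_{N-1}$ at points where only external collisions occur. At such points the $K_\alpha$ are real analytic by Lemma~\ref{lm:val}. We recover the regularity $4+p$ and an expansion of the kind found there.
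\item For every $N$, near a point of the diagonal away from the nuclei, Theorem~\ref{th:exp} gives
\[
\gamma_1(x;x')=-\frac{\pi}{720}\,|x-x'|^5\,\sum_{\ell=2}^N\int_{y_\ell=q}|\psi(q;y)|^2\,d\tilde y\;+\;S(x;x'),\qquad q=\frac{x+x'}2,
\]
with $S\in\rC^{5,\theta}$. This is the cusp predicted in \cite{c}. If $n=\min_\ell n_{1\ell}$ is zero, the $\rC^{4,1}$ regularity of \cite{he} is thus optimal at every such point. In general, $\gamma_1$ is $\rC^{4+2n,1}$ there and not $\rC^{5+2n}$.
\item For a bosonic (resp.\ fermionic) state, all the $n_{ij}$ are equal to an even (resp.\ odd) integer $n$, see \cite{jn2}. Where only external collisions occur, the regularity of $\gamma_k$ is $4+2n$, whatever $k$ is.
\item The proof shows that $f\in\rC^{\nu+1}$ near $\hat u$ if and only if all the $K_\alpha$, $\alpha\in\cA_0$, vanish identically. When this happens, we do not determine the exact regularity.
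\end{enumerate}
\end{remark}

We do not extend \eqref{eq:fhhs} to multiple collisions. It is enough to have a two-term expansion of $\psi$ with a controlled remainder near them. Configurations in which two integration variables lie within a distance $\delta$ of the arguments of $\gamma_k$ then contribute $O(\delta^{6+p})$, while the cusp has size $\delta^{5+p}$. A real variable lemma turns such bounds on sizes into H\"older regularity.

Section~\ref{s:not} fixes the notation. Section~\ref{s:psi} contains the estimates on $\psi$. In Section~\ref{s:exp}, we prove \eqref{eq:exp} and the first part of Theorem~\ref{th:main}. The remaining assertions are proved in Section~\ref{s:opt}. Three technical lemmas are proved in the Appendix.

\section{Notation and standard facts.}\label{s:not}

We set $d=3N$ and write $B(u;r)$ for an open euclidean ball. For $0<\theta\le1$, $\rC^{m,\theta}$ is the class of $\rC^m$ functions whose derivatives of order $m$ are locally $\theta$-H\"older continuous. From now on $\theta\in\,]0;1[$. For a polynomial $P$, $\|P\|$ is the largest modulus of its coefficients. The zero polynomial is homogeneous of any degree. Constants $C$ may depend on $H$, $\psi$ and $\theta$.

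We often use the following elementary fact. If $Q\neq0$ is a homogeneous polynomial of degree $n$ on $\R^3$, then $|w|Q(w)$ is not a polynomial, by parity. Being homogeneous of degree $n+1$, it is therefore not $\rC^{n+1}$ near $0$. If $Q$ is harmonic, then
\begin{equation}\label{eq:cusp}
\Delta\bigl(|w|Q\bigr)=2(n+1)\,|w|^{-1}Q.
\end{equation}

The state $\psi$ is continuous \cite{k}. It is real analytic on the connected set $\R^d\setminus\Sigma$, so it vanishes on no nonempty open set. Since $V$ is in the Kato class, $|\psi(z)|\le C\|\psi\|_{\rL^2(B(z;1))}$ uniformly in $z$ \cite[Theorem C.1.2]{si}. Hence the function
\[
M(z)=\sup_{\zeta\in\R^d}e^{-|\zeta|}\,|\psi(z+\zeta)|
\]
belongs to $\rL^2(\R^d)$. It satisfies $M(z')\le e^{|z-z'|}M(z)$, so $M(z)^2\le C\int_{B(z;1/2)}M^2$. By Fubini's theorem, for any affine subspace $A$ and any measurable $g\ge0$ on $A$,
\begin{equation}\label{eq:M}
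\int_AM^2g\ \le\ C\,\sup_{z\in A}\int_{A\cap B(z;1)}g.
\end{equation}
With the Cauchy--Schwarz inequality, this controls all the integrals in $y$ and $\tilde y$ below.

Given $z^0\in\R^d$ and $0<r\le1$, we set
\[
[g]_r=\sup_{z\in\R^d}\int_{B(z^0;r)}|z-\zeta|^{2-d}\,|g(\zeta)|\,d\zeta.
\]
The integral of $|w_b|^{-1}$ over any ball of radius $t$ is at most $Ct^{d-1}$. A dyadic decomposition gives the first of the bounds
\begin{equation}\label{eq:kato}
\bigl[|w_b|^{-1}\bigr]_r\le Cr,\qquad \bigl[|w_b|^{-1}\bigr]_r\le C\,r^{1+\theta}\,|w_b(z^0)|^{-\theta}.
\end{equation}
The second follows from the first if $|w_b(z^0)|\le4r$, and from $[1]_r\le Cr^2$ otherwise. The next lemma is a pointwise elliptic estimate in the spirit of \cite{cz}.

\begin{lemma}\label{lm:cz}
Let $s>0$ with $s\notin\N$. Let $g$ be continuous on $B(z^0;2)$, with locally integrable distributional Laplacian. Assume that $|g|\le A$ and that $[\Delta g]_r\le Ar^s$ for $r\le1$. Then there is a harmonic polynomial $P$ of degree less than $s$ such that $\|P\|\le CA$ and $|g(z^0+\zeta)-P(\zeta)|\le CA|\zeta|^s$ for $|\zeta|\le1$. The constant $C$ depends only on $s$ and $d$.
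\end{lemma}

We also need a rough form of the bounds on cluster derivatives from \cite{fhhs1,fs,hs2}.

\begin{lemma}\label{lm:tang}
Let $\cT$ be a vector subspace of $\R^d$, $0<\delta\le1$ and $z^0\in\R^d$. Assume that each $w_a$ either is invariant under the translations in $\cT$ or satisfies $|w_a(z^0)|\ge\delta$. Then all derivatives of $\psi$ along $\cT$ exist and are continuous near $z^0$. For unit vectors $t_1,\dots,t_r\in\cT$,
\[
|\partial_{t_1}\cdots\partial_{t_r}\psi(z^0)|\le C_r\,\delta^{-r}M(z^0).
\]
\end{lemma}

Both lemmas are proved in the Appendix. Finally, we use two classical theorems of approximation theory.
\begin{itemize}
\item Campanato's theorem \cite{ca}. Let $r>m+\theta$. Assume that, on each small ball of radius $t$ in an open set, a continuous function differs by at most $Ct^{m+\theta}$ from some polynomial of degree less than $r$. Then it is $\rC^{m,\theta}$ on that set.
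\item Bernstein's theorem. Assume that, for some $\lambda<1$ and all large $m$, a function on a cube differs by at most $C\lambda^m$ from some polynomial of degree at most $m$. Then it is real analytic.
\end{itemize}

\section{The bound state near collisions.}\label{s:psi}

We begin with two-particle collisions. We use the coordinates $(\sigma;w)$, where $w=w_a(z)$ and $\sigma$ is the orthogonal projection of $z$ onto $\Sigma_a$. In these coordinates, $\Delta=\Delta_\sigma+m_a\Delta_w$.

\begin{lemma}\label{lm:val}
The valuation $n_a$ is finite and is the same at all points of $\Sigma_a^\circ$. Near such a point, $\psi=Y_a(\sigma;w)+O(|w|^{n_a+1})$, where $Y_a$ is a homogeneous polynomial of degree $n_a$ in $w$. Its coefficients are real analytic in $\sigma$ and are not all identically zero.
\end{lemma}
\begin{proof}
Near the point, $W=V-E-e_a|w|^{-1}$ is real analytic. Insert \eqref{eq:fhhs} into $H\psi=E\psi$ and multiply by $|w|$. An identity $A+|w|B=0$ with real analytic $A$ and $B$ forces $A=B=0$. Hence
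\[
e_a\varphi_1=|w|^2(\Delta-W)\varphi_2+2m_a(1+w\cdot\nabla_w)\varphi_2.
\]
So $\varphi_2\ne0$, since otherwise $\psi$ would vanish on an open set. Let $Q(\sigma;w)$ be the term of lowest degree $n$ in the expansion of $\varphi_2$ in powers of $w$. The right-hand side has no term of lower degree, and its term of degree $n$ is $m_a|w|\Delta_w(|w|Q)$. This is not zero, for otherwise $|w|Q$ would be harmonic in $w$, hence smooth. Thus $\varphi_1$ also vanishes to order exactly $n$. By analyticity, $n$ is locally constant on $\Sigma_a^\circ$. This set is connected, because it is obtained from $\Sigma_a$ by removing finitely many affine subspaces of codimension $3$.
\end{proof}

We now pass to arbitrary points. At a fixed point, expansions like those of the next two propositions are due to M.~and T.~Hoffmann-Ostenhof and Stremnitzer \cite{hhs}. We need to know how they depend on the point. For $n\in\N$, let $\cZ_n$ be the set of $z^0$ such that $\psi(z)=O(|z-z^0|^n)$ as $z\to z^0$.

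\begin{proposition}\label{prop:one}
Let $n\in\N$. The following statements hold with constants independent of the points involved.
\begin{enumerate}
\item For $z^0\in\cZ_n$, there is a unique harmonic polynomial $P_{z^0}$, homogeneous of degree $n$, such that
\begin{equation}\label{eq:one}
\|P_{z^0}\|\le CM(z^0),\qquad|\psi(z^0+\zeta)-P_{z^0}(\zeta)|\le CM(z^0)\,|\zeta|^{n+\theta}\quad\text{for }|\zeta|\le1.
\end{equation}
\item For $z^0,z^1\in\cZ_n$ with $|z^0-z^1|\le1/2$,
\begin{equation}\label{eq:holder}
\|P_{z^0}-P_{z^1}\|\le CM(z^0)\,|z^0-z^1|^\theta.
\end{equation}
\item We have $\Sigma_a\subset\cZ_{n_a}$. For $z^0\in\Sigma_a$ and $n=n_a$, the limit \eqref{eq:Y} exists and $P_{z^0}(z-z^0)=Y_a(z^0;w_a(z))$. Moreover $Y_a(z^0;\cdot)\ne0$ for $z^0$ in a dense open subset of $\Sigma_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Since $\Delta\psi=(V-E)\psi$, \eqref{eq:kato} gives $[\Delta\psi]_r\le CM(z^0)r$. Lemma~\ref{lm:cz} with $s=\theta$ settles the case $n=0$. Let $n\ge1$, assume the result for $n-1$, and let $z^0\in\cZ_n$. The polynomial of degree $n-1$ at $z^0$ must vanish. So $|\psi(z^0+\zeta)|\le CM(z^0)|\zeta|^{n-1+\theta}$, whence $[\Delta\psi]_r\le CM(z^0)r^{n+\theta}$. Lemma~\ref{lm:cz} provides a polynomial of degree at most $n$. It is homogeneous of degree $n$ because $z^0\in\cZ_n$. Uniqueness is clear.

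2. Let $t=|z^0-z^1|$. The polynomial $P_{z^0}(z-z^0)-P_{z^1}(z-z^1)$ is bounded by $CM(z^0)t^{n+\theta}$ on $B(z^0;t)$. Its part of degree $n$ is $P_{z^0}-P_{z^1}$, and \eqref{eq:holder} follows by scaling.

3. Lemma~\ref{lm:val} gives $\Sigma_a^\circ\subset\cZ_{n_a}$. By \eqref{eq:one}, $|\psi(z^0+\zeta)|\le CM(z^0)|\zeta|^{n_a}$ for $z^0\in\Sigma_a^\circ$ and $|\zeta|\le1$. By continuity, this holds for all $z^0\in\Sigma_a$. In particular $|\psi|\le C|w_a|^{n_a}$ locally, and scaling gives $|P_{z^0}(z-z^0)|\le C|w_a(z)|^{n_a}$. A homogeneous polynomial of degree $n_a$ with this property depends on $w_a$ only. The last claim follows from Lemma~\ref{lm:val} and \eqref{eq:holder}.
\end{proof}

By \eqref{eq:one}, \eqref{eq:holder} and \eqref{eq:M}, the integrals \eqref{eq:Krho}--\eqref{eq:Kext} converge, and \emph{the coefficients of $K_\alpha$ are locally $\theta$-H\"older continuous on $\Lambda_\alpha$}.

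We also record Kato's Lipschitz bound \cite{k} in the form
\begin{equation}\label{eq:lip}
|\psi(z^0+\zeta)-\psi(z^0)|\le CM(z^0)\,|\zeta|\qquad\text{for }|\zeta|\le1.
\end{equation}
To obtain it, apply Lemma~\ref{lm:cz} with $s=1+\theta$ to
$\psi-\psi(z^0)\sum_b\frac{e_b}{2m_b}(|w_b|-|w_b(z^0)|)$, whose Laplacian is $(V-E_0)(\psi-\psi(z^0))+(E_0-E)\psi$.

\begin{proposition}\label{prop:two}
Let $z^0\in\cZ_n$ and $P=P_{z^0}$. Assume that $n_b\ge n$ whenever $z^0\in\Sigma_b$. Set
\[
F=\sum_{b:\,z^0\in\Sigma_b}c_b|w_b|,\qquad M^*(z^0)=M(z^0)+\|P\|\sum_{b:\,z^0\notin\Sigma_b}|w_b(z^0)|^{-\theta}.
\]
There is a homogeneous polynomial $P^+$ of degree $n+1$ such that $\|P^+\|\le CM^*(z^0)$ and, for $z=z^0+\zeta$ with $|\zeta|\le1$,
\begin{equation}\label{eq:two}
\bigl|\psi(z)-(1+F(z))P(\zeta)-P^+(\zeta)\bigr|\le CM^*(z^0)\,|\zeta|^{n+1+\theta}.
\end{equation}
Moreover, let $b$ be a pair with $z^0\notin\Sigma_b$. If $n_b>n$, or if $n_b=n\ge1$ and $z^0\in\Sigma$, then
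\begin{equation}\label{eq:small}
\|P\|\,|w_b(z^0)|^{-\theta}\le CM(z^0).
\end{equation}
The constants do not depend on $z^0$.
\end{proposition}
\begin{proof}
Suppose that $z^0\in\Sigma_b$. If $n_b>n$, then $P=0$. If $n_b=n$, then $P=Y_b(z^0;w_b)$. In both cases, \eqref{eq:cusp} gives $\Delta(c_b|w_b|P)=e_b|w_b|^{-1}P$. So $g=\psi-FP$ satisfies
\[
\Delta g=(V-E)(\psi-P)+\Bigl(E_0-E+\sum_{b:\,z^0\notin\Sigma_b}e_b|w_b|^{-1}\Bigr)P.
\]
By \eqref{eq:one} and \eqref{eq:kato}, $[\Delta g]_r\le CM^*(z^0)r^{n+1+\theta}$. Lemma~\ref{lm:cz} provides a polynomial of degree at most $n+1$. By \eqref{eq:one}, it has the form $P+P^+$. This proves \eqref{eq:two}.

For \eqref{eq:small}, we may assume that $|w_b(z^0)|$ is smaller than $1/2$ and than all distances between nuclei. Let $z^1$ be the projection of $z^0$ onto $\Sigma_b$. Then $z^1\in\cZ_n$ and, by \eqref{eq:holder},
\[
\|P-P_{z^1}\|\le CM(z^0)\,|w_b(z^0)|^\theta.
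\]
If $n_b>n$, then $P_{z^1}=0$ and we are done. Otherwise $n\ge1$ and $z^0\in\Sigma_a$ for some $a\neq b$. The polynomial $P$ is invariant under the translations parallel to $\Sigma_a$, and $P_{z^1}$ under those parallel to $\Sigma_b$. Since $|w_b(z^0)|$ is small, $\Sigma_a$ and $\Sigma_b$ are not parallel, so these translations together span $\R^d$. The two corresponding spaces of invariant homogeneous polynomials of degree $n\geq1$ therefore intersect trivially. As they are finite dimensional, $\|P\|\le C\|P-P_{z^1}\|$.
\end{proof}

\section{Local expansions of the densities and density matrices.}\label{s:exp}

We fix $f$, $\hat u$ and $\nu$ as in Theorem~\ref{th:main}, and denote by $\cA$ the set of collisions occurring at $\hat u$. We choose a ball $\cN$ centred at $\hat u$ and $\delta_0\in\,]0;1/4]$ such that $|w_\alpha|\ge20\delta_0$ on $\cN$ for all $\alpha\notin\cA$.

\begin{definition}
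A couple $(u;\delta)\in\cN\times\,]0;\delta_0]$ is \emph{admissible} if, for each collision $\alpha$, either $w_\alpha(u)=0$ or $|w_\alpha(u)|\ge20\delta$. A smooth function $g$ on $B(u;\delta)$, which may depend on $(u;\delta)$, is \emph{slow} if $|\partial^\beta g|\le C_\beta\,\delta^{-|\beta|}$ for all $\beta$.
\end{definition}

Here and in the $O$-terms below, the constants are independent of the admissible couple. Polynomials with bounded degree and bounded coefficients are slow. The first lemma explains why slow terms can be ignored.

\begin{lemma}\label{lm:flat}
Let $S$ be continuous and let $s>m+\theta$ with $m\in\N$. Assume that, for each admissible $(u;\delta)$, $S$ is on $B(u;\delta)$ the sum of a slow function and of a term $O(\delta^s)$. Then $S\in\rC^{m,\theta}(\cN)$.
\end{lemma}
\begin{proof}
Let $J$ be the cardinality of $\cA$. Choose $\varepsilon>0$ with $s(1-(2J+2)\varepsilon)\ge m+\theta$ and an integer $r\ge s/\varepsilon$. Let $v\in\cN$, let $t>0$ be small, and set $t_l=t^{1-l\varepsilon}$.

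One of the $J+1$ intervals $]t_{2l};t_{2l+2}]$, $0\le l\le J$, contains none of the numbers $|w_\alpha(v)|$, $\alpha\in\cA$. Fix such an $l$. Let $u$ be the projection of $v$ onto the intersection of those $\Lambda_\alpha$, $\alpha\in\cA$, for which $|w_\alpha(v)|\le t_{2l}$. If there is none, let $u=v$. The intersection contains $\hat u$, so $u\in\cN$ and $|u-v|\le Ct_{2l}$. The other $\alpha\in\cA$ satisfy $|w_\alpha(u)|\ge t_{2l+2}-Ct_{2l}$.

Set $\delta=t_{2l+1}$. For $t$ small enough, independently of $v$, the couple $(u;\delta)$ is admissible and $B(v;t)\subset B(u;\delta)$. We replace the slow function by its Taylor polynomial of degree $r-1$ at $v$. On $B(v;t)$, this polynomial differs from $S$ by at most
\[
C(t/\delta)^r+C\delta^s\le Ct^{r\varepsilon}+Ct^{s(1-(2J+1)\varepsilon)}\le Ct^{m+\theta}.
\]
We conclude by Campanato's theorem.
\end{proof}

The next lemma produces slow terms. Its proof is the cluster method of \cite{fhhs1,hs1,hs2}.

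\begin{lemma}\label{lm:slow}
Let $0<\delta\le1$ and let $\Theta$ be a smooth function of $y$ with $|\partial^\beta\Theta|\le A_\beta\delta^{-|\beta|}$ for all $\beta$. Let $v=(x;x')$ satisfy $|w_\alpha(v)|\ge\delta$ for all collisions $\alpha$, except possibly for some external collisions $[i,j]$. For these, assume that $|y_\ell-x_i|\ge\delta$ and $|y_\ell-x_j'|\ge\delta$ on the support of $\Theta$, for all $\ell$. Then
\[
I(x;x')=\int\Theta(y)\,\psi(x;y)\,\overline{\psi(x';y)}\,dy
\]
is smooth near $v$ and $|\partial^\beta I(v)|\le C_\beta\delta^{-|\beta|}$, where $C_\beta$ depends on $(v;\delta;\Theta)$ only through the constants $A_{\beta'}$. The same bounds hold for $\rho_k$ at a point where all $|w_\alpha|\ge\delta$.
\end{lemma}
\begin{proof}
Let $\varepsilon=\delta/(4N)$. Using a lattice partition of unity, write $\Theta=\sum_m\Theta_m$, where the $\Theta_m$ obey bounds of the same form and have supports of diameter at most $\varepsilon/4$, with bounded overlap.

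Fix $m$ and a point $y^*$ in the support of $\Theta_m$. We \emph{attach} the index $\ell$ to a component of $v$ if a chain of components of $y^*$, with steps of length at most $\varepsilon$, joins $y_\ell^*$ to it. That component is then within $\delta/4$ of $y^*_\ell$. By the assumptions, $\ell$ is attached to at most one component of $v$, and in that case $y_\ell^*$ is at distance at least $3\delta/4$ from the nuclei.

To evaluate the $m$-th integral at $v+h$, we translate each attached $y_\ell$ by the corresponding component of $h$. The arguments of each copy of $\psi$ then move in a vector subspace $\cT$. By construction, each $w_a$ is either invariant under this motion or larger than $\varepsilon$ in norm at $h=0$, $y=y^*$. In the second case, $|w_a|\ge\varepsilon/4$ on the support of $\Theta_m$ for $|h|\le c\delta$, with $c>0$ depending only on $N$. By Lemma~\ref{lm:tang}, the derivative $\partial_h^\beta$ of the integrand is bounded by $C_\beta\delta^{-|\beta|}M(x;y)M(x';y)$. We integrate over the support of $\Theta_m$, sum over $m$ and use \eqref{eq:M}. For $\rho_k$, the proof is the same with $v=x$.
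\end{proof}

The external cusp comes from the following computation, which is similar to the Fourier computation in \cite{jn2}. Fix $\chi\in\rC_c^\infty(B(0;3);[0;1])$ on $\R^3$ such that $\chi(s)=1$ for $|s|\le2$.

\begin{lemma}\label{lm:conv}
Let $Y$ and $Y'$ be harmonic polynomials on $\R^3$, homogeneous of degrees $n$ and $n'$, and let $p=n+n'$. Set $\omega=|w|Y/(4n+4)$, $\omega'=|w|Y'/(4n'+4)$ and
\[
\Omega(w)=-\frac{2^p\,\pi\,n!\,n'!}{(2p+6)!}\;Y(\partial_w)\,\overline{Y'}(-\partial_w)\,|w|^{2p+5}.
\]
Then $\int\chi(s)\,\omega(X-s)\,\overline{\omega'(X'-s)}\,ds-\Omega(X-X')$ is smooth for $|X|,|X'|<2$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

We come to the central step.

\begin{proposition}\label{prop:local}
Under the assumptions of Theorem~\ref{th:exp}, for each admissible $(u;\delta)$ there is a slow function $g$ such that, for $v\in B(u;\delta)$,
\begin{equation}\label{eq:local}
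f(v)=\sum_{\alpha\in\cA_0:\ u\in\Lambda_\alpha}K_\alpha\bigl(u;w_\alpha(v)\bigr)+g(v)+O(\delta^{\nu+1+\theta}).
\end{equation}
\end{proposition}
\begin{proof}
Every collision occurring at $u$ belongs to $\cA$, so its order is at least $\nu$. If there is none, $f$ is slow by Lemma~\ref{lm:slow}. Two cases remain. We write $u=x^0$ for $\rho_k$ and $u=(x^0;x'^0)$ for $\gamma_k$.

\medskip
\noindent\emph{Case 1: an internal collision occurs at $u$.} For $\gamma_k$, the two copies of $\psi$ play symmetric roles, so we may assume that this collision is on the left. Let $n=\nu/2$ for $\rho_k$ and $n=\nu$ for $\gamma_k$.

For all $y$, the point $z^0=(x^0;y)$ lies in $\Sigma\cap\cZ_n$. For almost all $y$, it lies in $\Sigma_b$ only for internal $b$, so Proposition~\ref{prop:two} applies. We claim that
\begin{equation}\label{eq:Mstar}
M^*(z^0)\le CM(z^0)\Bigl(1+\sum_{b\text{ not internal}}|w_b(z^0)|^{-1}\Bigr).
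\end{equation}
Indeed, let $b$ be internal with $w_b(x^0)\ne0$. If the corresponding collision is not in $\cA$, then $|w_b(x^0)|\ge20\delta_0$. If it is in $\cA$, then $\cA$ has at least two elements. Hence $n_b\ge n\ge1$ and \eqref{eq:small} applies. This proves \eqref{eq:Mstar}. As $|w|^{-2}$ is locally integrable on $\R^3$, \eqref{eq:M} gives $\int M^*(x^0;y)^2dy\le C$. Note also that
\begin{equation}\label{eq:FP}
FP=\sum_{a:\ w_a(x^0)=0,\ n_a=n}c_a\,|w_a|\,Y_a(z^0;w_a).
\end{equation}

For $|x-x^0|<\delta$, \eqref{eq:two} gives
\[
|\psi(x;y)|^2=|P|^2+2\,{\rm Re}\bigl(P\overline{P^+}\bigr)+2F|P|^2+O\bigl(M^*(z^0)^2\delta^{2n+1+\theta}\bigr).
\]
We integrate over $y$. The first two terms give a polynomial with bounded coefficients, and the third gives the terms \eqref{eq:Krho}. This proves \eqref{eq:local} for $\rho_k$.

For $\gamma_k$, we also apply Proposition~\ref{prop:two} at $z'^0=(x'^0;y)$, with $0$ in place of $n$. We mark the resulting objects with primes, so that $P'=\psi(z'^0)$. If a right collision $b$ belongs to $\cA$, then $n_b\ge\nu\ge1$. It follows that $F'P'=0$ and, by \eqref{eq:small}, that \eqref{eq:Mstar} also holds at $z'^0$. Therefore
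\begin{align*}
\psi(x;y)\overline{\psi(x';y)}={}&(P+P^+)\overline{P'}+P\,\overline{P'^+}+FP\,\overline{\psi(z'^0)}\\
&+O\bigl(M^*(z^0)M^*(z'^0)\,\delta^{\nu+1+\theta}\bigr).
\end{align*}
By \eqref{eq:FP}, integration over $y$ gives \eqref{eq:local} with the sum restricted to the left collisions. If the sum has other terms, then $\nu\ge1$, and these terms vanish. Indeed $(x^0;y)\in\cZ_\nu$ for all $y$. So $\psi(x^0;\cdot)=0$, and the polynomials $Y_{i\ell}(x^0;y;\cdot)$ in \eqref{eq:Kext} are zero, because $n_{i\ell}<\nu$ there.

\medskip
\noindent\emph{Case 2: $f=\gamma_k$ and only external collisions occur at $u$.} Let $Q\subset\R^3$ be the set of components of $x^0$ and $x'^0$. Its points are at distance at least $20\delta$ from each other and from the nuclei. Let $Q_2$ be the set of points of the form $q=x_i^0=x_j'^0$. Each such $q$ determines its collision $[i,j]$. Set $\chi_q=\chi((\cdot-q)/\delta)$ and
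\[
\Theta(y)=\prod_{\ell>k}\,\prod_{q\in Q_2}\bigl(1-\chi_q(y_\ell)\bigr).
\]
Let $G_\ell$ be the set of those $\tilde y=(y_m)_{m\ne\ell}$ whose components are all at distance more than $5\delta$ from $Q$. Then
\begin{equation}\label{eq:partition}
1=\Theta(y)+\sum_{q\in Q_2}\sum_{\ell>k}\chi_q(y_\ell)\,\mathbf 1_{G_\ell}(\tilde y)+\mathcal E(y),
\end{equation}
where $\mathcal E$ is bounded and vanishes unless $|y_\ell-q|\le3\delta$ and $\tilde y\notin G_\ell$ for some $q\in Q_2$ and some $\ell$. We insert \eqref{eq:partition} into the definition of $\gamma_k$. The contribution of $\Theta$ is slow by Lemma~\ref{lm:slow}.

Fix $q\in Q_2$, its collision $[i,j]$, and $\ell>k$. Set $n=n_{i\ell}$ and $n'=n_{j\ell}$, so that $4+n+n'\ge\nu$. Let $z^0\in\Sigma_{i\ell}$ and $z'^0\in\Sigma_{j\ell}$ be the points $(x^0;y)$ and $(x'^0;y)$ with $y_\ell$ replaced by $q$. They depend on $\tilde y$. We abbreviate $\psi=\psi(x;y)$ and $\psi'=\psi(x';y)$.

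For $|y_\ell-q|\le3\delta$, \eqref{eq:one} gives $|\psi\psi'|\le C\delta^{n+n'}M(z^0)M(z'^0)$. Moreover, by \eqref{eq:M},
\begin{equation}\label{eq:Gc}
\int_{\tilde y\notin G_\ell}M(z^0)M(z'^0)\,d\tilde y\le C\delta^3.
\end{equation}
Since $6+n+n'\ge\nu+2$, the contribution of $\mathcal E$ is $O(\delta^{\nu+2})$.

It remains to study
\[
I=\int_{G_\ell}\int\chi_q(y_\ell)\,\psi\,\overline{\psi'}\,dy_\ell\,d\tilde y.
\]
Let $\Pi$ be a polynomial in $(x-x^0;y_\ell-q)$ and $\Pi'$ a polynomial in $(x'-x'^0;y_\ell-q)$. Assume that their degrees are bounded and that their coefficients are functions of $\tilde y$ with bounded $\rL^2$ norms. We write
\begin{equation}\label{eq:split}
\psi\overline{\psi'}=(\psi-\Pi)\overline{(\psi'-\Pi')}+\psi\overline{\Pi'}+\Pi\overline{\psi'}-\Pi\overline{\Pi'}.
\end{equation}
The last three terms give slow contributions to $I$. This is clear for the last one. For $\psi\overline{\Pi'}$, substitute $y_\ell=x_i+s$. The derivatives in $x$ then act on $\psi$ along directions that leave $x_i-y_\ell$ and $\tilde y$ unchanged. Each $w_a$ that is not invariant along these directions satisfies $|w_a|\ge\delta$ on the domain of integration. So Lemma~\ref{lm:tang} and \eqref{eq:M} give the required bounds. The term $\Pi\overline{\psi'}$ is treated in the same way.

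Suppose first that $4+n+n'>\nu$. We take $\Pi=P_{z^0}$ and $\Pi'=P_{z'^0}$, and use \eqref{eq:one} with the exponent $(1+\theta)/2$. The first term of \eqref{eq:split} contributes $O(\delta^{4+n+n'+\theta})$, which is $O(\delta^{\nu+1+\theta})$.

Suppose now that $4+n+n'=\nu$. For almost all $\tilde y$, we have $z^0\in\Sigma^\circ_{i\ell}$ and $z'^0\in\Sigma^\circ_{j\ell}$, so Proposition~\ref{prop:two} applies at both points. Let $b\ne i\ell$ be a pair that involves no component of $\tilde y$. Then $|w_b(z^0)|=|w_{b'}(z^0)|$, where $b'$ is the internal pair obtained from $b$ by replacing $\ell$, if present, by $i$. Either $|w_{b'}(z^0)|\ge20\delta_0$, or $n_{b'}\ge\nu>n$ and \eqref{eq:small} applies to $b'$. As in Case 1, we deduce that $\int M^*(z^0)^2d\tilde y\le C$. The same holds for $z'^0$.

We take $\Pi=P+P^+$ and $\Pi'=P'+P'^+$. Let $\omega$, $\omega'$ and $\Omega$ be as in Lemma~\ref{lm:conv}, with $Y=Y_{i\ell}(z^0;\cdot)$ and $Y'=Y_{j\ell}(z'^0;\cdot)$. By \eqref{eq:two},
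\[
(\psi-\Pi)\overline{(\psi'-\Pi')}=\omega(x_i-y_\ell)\,\overline{\omega'(x_j'-y_\ell)}+O\bigl(M^*(z^0)M^*(z'^0)\,\delta^{n+n'+2+\theta}\bigr).
\]
The error contributes $O(\delta^{\nu+1+\theta})$ to $I$. By scaling and Lemma~\ref{lm:conv},
\[
\int\chi_q(y_\ell)\,\omega(x_i-y_\ell)\,\overline{\omega'(x_j'-y_\ell)}\,dy_\ell=\Omega(x_i-x_j')+\delta^{\nu+1}\,g_0\Bigl(\frac{x_i-q}\delta;\frac{x_j'-q}\delta\Bigr).
\]
Here $g_0$ is smooth on $B(0;2)^2$ and sesquilinear in $(Y;Y')$. Hence the last term is slow after integration over $G_\ell$. By \eqref{eq:Gc}, we may extend the integral of $\Omega(x_i-x_j')$ to all $\tilde y$, at the cost $O(\delta^{\nu+4})$. We obtain the term of index $\ell$ in \eqref{eq:Kext}. Summation over $\ell$ and $q$ proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exp} and of Theorem~\ref{th:main}, part 1]
Let $\alpha\in\cA_0$. Change variables in \eqref{eq:T} so that the first argument of $K_\alpha$ is the integration variable. Differentiation then gives, on bounded sets and outside $\Lambda_\alpha$,
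\begin{equation}\label{eq:T1}
|\partial^\beta T_\alpha|\le C_\beta\,|w_\alpha|^{\nu+1-|\beta|}.
\end{equation}
By the H\"older continuity of $K_\alpha$, we also have, locally uniformly in $u\in\Lambda_\alpha$,
\begin{equation}\label{eq:T2}
T_\alpha(v)=K_\alpha\bigl(u;w_\alpha(v)\bigr)+O\bigl(|v-u|^{\nu+1+\theta}\bigr).
\end{equation}
If $K_\alpha$ has smooth coefficients near $\hat u$, then $K_\alpha(\pr_\alpha v;w_\alpha(v))$ has these two properties near $\hat u$. No other property of $T_\alpha$ will be used.

Let $(u;\delta)$ be admissible. If $u\notin\Lambda_\alpha$, then $T_\alpha$ is slow by \eqref{eq:T1}. If $u\in\Lambda_\alpha$, we use \eqref{eq:T2}. By Proposition~\ref{prop:local}, $S=f-\sum_{\alpha\in\cA_0}T_\alpha$ satisfies the assumption of Lemma~\ref{lm:flat} for every $s<\nu+2$. This proves \eqref{eq:exp}.

By \eqref{eq:T1}, the derivatives of $T_\alpha$ of order at most $\nu$ extend continuously by $0$ to $\Lambda_\alpha$, and those of order $\nu+1$ are locally bounded. As $\Lambda_\alpha$ has codimension $3$, $T_\alpha\in\rC^{\nu,1}$. This proves part 1 for $\nu\ge1$. For $\nu=0$, it follows from \eqref{eq:lip} and \eqref{eq:M}.
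\end{proof}

\section{Optimality of the regularity.}\label{s:opt}

Away from the diagonal, the integrals defining $K_\alpha$ have no sign. We use analytic continuation along $\Lambda_\alpha$ to reach points where they do. The analyticity comes from Hunziker's distortion \cite{hu}, which was applied to reduced densities in \cite{j}. The following proposition completes the proof of Theorem~\ref{th:exp}.

\begin{proposition}\label{prop:anal}
The coefficients of $K_\alpha$ are real analytic on $\Lambda_\alpha^\circ$.
\end{proposition}
\begin{proof}
Let $u\in\Lambda^\circ_\alpha$ and $\nu=\nu_\alpha$. Let $q_1,\dots,q_J$ be the distinct components of $u$ that are not nuclear positions. A vector $h$ parallel to $\Lambda_\alpha$ amounts to a displacement $h_m\in\R^3$ of each $q_m$. Choose $\tau_m\in\rC_c^\infty(\R^3;\R)$ equal to $1$ near $q_m$, and equal to $0$ near the other $q_{m'}$ and near the nuclei. For small $h$, the map $\Phi_h(s)=s+\sum_m\tau_m(s)h_m$ is a diffeomorphism of $\R^3$. We set
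\[
(U_h\varphi)(z)=\varphi\bigl(\Phi_h(z_1);\dots;\Phi_h(z_N)\bigr),\qquad\psi_h=U_h\psi,\qquad H_h=U_hHU_h^{-1}.
\]

We have $U_hw_a=w_a+\sum_m\mu_{a,m}h_m$ with $|\mu_{a,m}|\le C|w_a|$. So $|w_a|/|U_hw_a|$ is analytic in $h$, with values in $\rL^\infty$. So are the coefficients of $U_h\Delta U_h^{-1}$. By Hardy's inequality, $H_h$ is analytic near $h=0$ as a bounded operator from $\rW^{2,2}$ to $\rL^2$.

Since $\psi\in\rW^{1,2}$, the map $h\mapsto\psi_h\in\rL^2$ is $\rC^1$. The chain rule gives $\nabla_h\psi_h=D_h\psi_h$, where $D_h$ is a first order differential operator with bounded coefficients that are analytic in $h$. As $H_h\psi_h=E\psi_h$,
\[
\nabla_h\psi_h=\ri\,D_h\,(H_h-E+\ri)^{-1}\psi_h.
\]
The operator on the right is bounded on $\rL^2$ and analytic in $h$. Solving this linear equation along rays by iteration shows that $h\mapsto\psi_h\in\rL^2$ is analytic near $0$. For $v=(x;x')$ in a small ball $B$ around $u$,
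\[
\gamma_k(v+h)=\int\psi_h(x;y)\,\overline{\psi_h(x';y)}\,\prod_{\ell>k}\det\Phi_h'(y_\ell)\,dy,
\]
and a similar formula holds for $\rho_k$. Thus $h\mapsto f(\cdot+h)\in\rL^1(B)$ is real analytic near $0$. In the coordinates $\sigma=\pr_\alpha v$ and $w=w_\alpha(v)$, this gives
\begin{equation}\label{eq:L1}
\|\partial_\sigma^\beta f\|_{\rL^1(B)}\le C^{|\beta|+1}\beta!\qquad\text{for all }\beta.
\end{equation}

Let $\phi\in\rC_c^\infty(\R^3)$ be orthogonal to the polynomials of degree at most $\nu+1$. For small $t>0$ and $\sigma$ near $u$, set
\[
g_t(\sigma)=t^{-\nu-1}\int f(\sigma;tw)\,\phi(w)\,dw,\qquad g(\sigma)=\int K_\alpha(\sigma;w)\,\phi(w)\,dw.
\]
By \eqref{eq:exp} at $u$, \eqref{eq:T2} and Taylor's formula for $S$, we have $|g_t-g|\le Ct^{1/2}$. By \eqref{eq:L1} and Sobolev's embedding, $|\partial^\beta g_t|\le t^{-\nu-4}C^{|\beta|+1}\beta!$ near $u$. So, on a small cube around $u$ that is independent of $t$, $g_t$ differs from its Taylor polynomial of degree $m$ by at most $Ct^{-\nu-4}2^{-m}$. For $t=2^{-m/(\nu+5)}$, this polynomial differs from $g$ by at most $C2^{-m/(2\nu+10)}$. By Bernstein's theorem, $g$ is real analytic near $u$.

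Finally, $K_\alpha(\sigma;\cdot)$ lies in a fixed finite dimensional space that contains no nonzero polynomial. The functionals defined by the above $\phi$ therefore span the dual of that space.
\end{proof}

\begin{lemma}\label{lm:nonzero}
The function $K_\alpha$ is not identically zero if $\alpha$ is internal or if $\alpha=[i,i]$. The same holds for every $\alpha$ if $k=N-1$ or if $\psi$ is bosonic or fermionic.
\end{lemma}
\begin{proof}
Recall that $Y_a$ is continuous on $\Sigma_a$ and nonzero on a dense open subset. This settles the case of $\rho_k$.

Suppose that $K_\alpha=0$ for a left collision $a$. In \eqref{eq:Kint}, take $x'=x+t\,\iota_aw$, divide by $t^{n_a}$ and let $t\to0^+$. By \eqref{eq:one}, we get $\int|Y_a(x;y;w)|^2dy=0$ for all $w\neq0$ and all $x$ with $w_a(x)=0$. This is a contradiction. Right collisions are treated in the same way.

Let $\alpha=[i,i]$ and $n=\min_{\ell>k}n_{i\ell}$. At $x'=x$, $K_\alpha$ is a nonzero multiple of $A(\partial_w)|w|^{4n+5}$, where
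\[
A(\xi)=\sum_{\ell>k:\ n_{i\ell}=n}\ \int_{y_\ell=x_i}|Y_{i\ell}(x;y;\xi)|^2\,d\tilde y\qquad(\xi\in\R^3).
\]
The polynomial $A$ is nonzero for some $x$. Away from the origin, the Fourier transform of $A(\partial_w)|w|^{4n+5}$ is a nonzero multiple of $A(\xi)|\xi|^{-4n-8}$, see \eqref{eq:fourier}. So $K_\alpha\ne0$.

If $\psi$ is bosonic or fermionic, then $K_{[i,j]}(x;x';\cdot)=\pm K_{[i,i]}(x;x'';\cdot)$, where $x''$ is obtained from $x'$ by exchanging the components $i$ and $j$.

If $k=N-1$, then \eqref{eq:Kext} has one term and no integral. By Fourier transform, it is nonzero as soon as $Y_{iN}(x;x_i;\cdot)$ and $Y_{jN}(x';x_j';\cdot)$ are both nonzero. Each of these two conditions holds on a dense open subset of $\Lambda_{[i,j]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
In each of the listed cases, Lemma~\ref{lm:nonzero} provides a collision $\alpha$ of order $\nu$, occurring at $\hat u$, with $K_\alpha\ne0$. The set $\Lambda_\alpha^\circ$ is connected and dense in $\Lambda_\alpha$, and $K_\alpha$ is continuous on $\Lambda_\alpha$. By Proposition~\ref{prop:anal}, there are points $u\in\Lambda_\alpha^\circ$ arbitrarily close to $\hat u$ with $K_\alpha(u;\cdot)\ne0$. We apply Theorem~\ref{th:exp} at such a point. On the normal space to $\Lambda_\alpha$ at $u$, the function $f$ is locally the sum of $K_\alpha(u;w)$ and of a $\rC^{\nu+1}$ function. Hence $f$ is not $\rC^{\nu+1}$ near $u$.
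\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 3]
Let $\mathsf e_{12}=\mathsf e_{34}$, $\mathsf e_{13}=\mathsf e_{24}$ and $\mathsf e_{14}=\mathsf e_{23}$ be three unit vectors of $\R^2$ with sum zero, and set $\mathsf e_{ji}=\mathsf e_{ij}$. The rule $\mathsf D(\tau)\mathsf e_{ij}=\mathsf e_{\tau(i)\tau(j)}$ defines an irreducible representation of the permutations of four electrons on $\C^2$. The transposition $(ij)$ acts as the reflection that fixes $\mathsf e_{ij}$. Let $\mathcal H$ be the space of $\Psi\in\rL^2(\R^{12};\C^2)$ with $\Psi(\tau\cdot z)=\mathsf D(\tau)\Psi(z)$ for all $\tau$.

We first check that $H$ has an eigenvector in $\mathcal H$ for large $Z_1$. After scaling, $Z_1^{-2}H$ becomes $H_0+Z_1^{-1}\sum_{i<j}|z_i-z_j|^{-1}$, where $H_0$ is the sum of four hydrogen Hamiltonians. Let $\epsilon_1<\epsilon_2$ be the first two hydrogen levels and let $\phi_1,\phi_2$ be corresponding eigenfunctions. No nonzero vector is fixed by two different reflections. So the elements of $\mathcal H$ have no component with three electrons in the state $\phi_1$. On the other hand, $\mathcal H$ contains
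\[
\sum_{i<j}\mathsf e_{ij}\,\phi_1(z_i)\phi_1(z_j)\prod_{m\ne i,j}\phi_2(z_m)\ne0.
\]
Hence $2\epsilon_1+2\epsilon_2$ is the bottom of the spectrum of $H_0$ on $\mathcal H$, and it is an isolated eigenvalue of finite multiplicity. The repulsion is $H_0$-bounded, so perturbation theory gives an eigenvector $\Psi\in\mathcal H$ of $H$.

By irreducibility, the bilinear product $\mathsf v\cdot\Psi$ is nonzero for every nonzero $\mathsf v\in\C^2$, and so it is a bound state. Let $\mathsf e_{ij}^\perp$ be a real unit vector orthogonal to $\mathsf e_{ij}$. Under $(ij)$, the state $\mathsf e_{ij}\cdot\Psi$ is even and the state $\mathsf e_{ij}^\perp\cdot\Psi$ is odd. By Lemma~\ref{lm:val}, their valuations for the pair $ij$ have different parities. By equivariance, these two valuations do not depend on the pair. Let $n$ be the smaller one. Let $\mathsf f=\mathsf e_{13}$ if $n$ is even and $\mathsf f=\mathsf e_{13}^\perp$ if $n$ is odd, and let $\mathsf g=\mathsf D((12))\mathsf f=\mathsf D((34))\mathsf f$.

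The leading polynomials of degree $n$ of $\Psi$ along $\Sigma_{13}$ and $\Sigma_{23}$ have the forms $A\,\mathsf f$ and $B\,\mathsf g$, with scalar $A$ and $B$ that are not identically zero. By equivariance under $(34)$, those along $\Sigma_{14}$ and $\Sigma_{24}$ are $A^\sharp\mathsf g$ and $B^\sharp\mathsf f$, where $\sharp$ denotes the exchange of $z_3$ and $z_4$.

Since $\mathsf f$ and $\mathsf g$ are linearly independent, we can choose $\mathsf v$ with $\mathsf v\cdot\mathsf f=1$ and $\mathsf v\cdot\mathsf g=\ri$. For $\psi=\mathsf v\cdot\Psi$, the four valuations $n_{13},n_{23},n_{14},n_{24}$ are equal to $n$, and
\[
Y_{13}=A,\qquad Y_{23}=\ri B,\qquad Y_{14}=\ri A^\sharp,\qquad Y_{24}=B^\sharp.
\]
For $k=2$ and $\alpha=[1,2]$, the terms $\ell=3$ and $\ell=4$ of \eqref{eq:Kext} are $-\ri$ and $\ri$ times the same integral. Thus $K_{[1,2]}=0$. By Theorem~\ref{th:exp}, $\gamma_2\in\rC^{\nu+1,\theta}$ near every point of $\Lambda_{[1,2]}^\circ$, where $\nu=4+2n$.
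\end{proof}

\section*{Appendix.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lm:cz}]
We may take $z^0=0$ and $A=1$. Let $n$ be the integer part of $s$ and let $B_m=B(0;2^{-m})$ for $m\in\N$. Subtracting from $g$ the Newton potential of $\mathbf 1_{B_m}\Delta g$, we obtain a harmonic function $h_m$ on $B_m$ with $|g-h_m|\le C2^{-ms}$. Set $g_0=h_0$ and $g_m=h_m-h_{m-1}$ for $m\ge1$. Then $g_m$ is harmonic and $O(2^{-ms})$ on $B_m$.

Let $P_m$ be the Taylor polynomial of degree $n$ of $g_m$ at $0$. It is harmonic. By the interior estimates for harmonic functions, its coefficients of degree $l$ are $O(2^{-m(s-l)})$, and $|g_m-P_m|\le C2^{m(n+1-s)}|\zeta|^{n+1}$ on $B_{m+1}$. In particular, $P=\sum_mP_m$ converges and $\|P\|\le C$. For $2^{-J-2}\le|\zeta|<2^{-J-1}$, we write
\[
g-P=(g-h_J)+\sum_{m\le J}(g_m-P_m)-\sum_{m>J}P_m.
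\]
Since $n<s<n+1$, each of the three terms is $O(2^{-Js})$. For $1/2\le|\zeta|\le1$, the bound is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:tang}]
On $B(0;2)$, the function $g(\zeta)=\psi(z^0+\delta\zeta/4)/M(z^0)$ is uniformly bounded and solves an equation $\Delta g=\tilde Vg$. The potential $\tilde V$ and each of its derivatives along $\cT$ are bounded by a constant times
\[
W(\zeta)=1+\sum_{a:\ w_a\text{ invariant}}\delta\,|w_a(z^0+\delta\zeta/4)|^{-1}.
\]
The function $W$ is invariant along $\cT$, and its integral over any ball of radius $t\le4$ is at most $Ct^{d-1}$. The Newton kernel $\Gamma$ satisfies $|\Gamma(\zeta)-\Gamma(\zeta')|\le C|\zeta-\zeta'|^{3/4}(|\zeta|^{5/4-d}+|\zeta'|^{5/4-d})$. Splitting a function into a Newton potential and a harmonic part, we obtain:
\begin{itemize}
\item[$(*)$] if $|U|\le C$ and $|\Delta U|\le CW$ on a ball contained in $B(0;2)$, then $U$ obeys a uniform $\rC^{0,3/4}$ bound on any given smaller concentric ball.
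\end{itemize}
Assume that the vector $U$ of all derivatives of $g$ along $\cT$ of order at most $r$ is continuous and uniformly bounded on a ball centred at $0$. It solves a system $\Delta U=\mathbf VU$, where the matrix $\mathbf V$ and its derivatives along $\cT$ are $O(W)$. Let $t\in\cT$ be a unit vector and let $h>0$ be small. By $(*)$, the function $h^{-3/4}(U(\cdot+ht)-U)$ is uniformly bounded on a smaller ball. By the system, its Laplacian is $O(W)$ there. A second use of $(*)$ gives, on a still smaller ball,
\[
|U(\cdot+2ht)-2U(\cdot+ht)+U|\le Ch^{3/2}.
\]
So the difference quotients of $U$ with steps $2^{-m}t$ converge uniformly. Hence $\partial_tU$ exists, is continuous, and is uniformly bounded. We conclude by induction on $r$ and by undoing the scaling.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:conv}]
Let $\tau\in\rC_c^\infty(\R^3;\R)$ with $\tau(s)=1$ for $|s|\le4$. For $|X|,|X'|<2$, the function $\chi(s)-\tau(X-s)\tau(X'-s)$ vanishes for $|s|\le2$. Up to a smooth function, the integral is therefore the value at $X-X'$ of the convolution of $\tau\omega$ with $s\mapsto\overline{(\tau\omega')(-s)}$.

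We use the convention $\widehat g(\xi)=\int e^{-\ri\xi\cdot w}g(w)\,dw$. For $m\in\N$ and $\xi\ne0$,
\begin{equation}\label{eq:fourier}
\widehat{|w|^{2m+1}}(\xi)=4\pi(-1)^{m+1}(2m+2)!\;|\xi|^{-2m-4}.
\end{equation}
Since $Y$ is harmonic, Hobson's formula $Y(\partial_w)g(r)=Y(w)(r^{-1}\partial_r)^ng(r)$, where $r=|w|$, gives $Y(\partial_w)|w|^{2n+1}=(2n+1)!!\,|w|Y$. Thus
\[
\widehat\omega(\xi)=(-1)^{n+1}\,2^{n+1}\pi\,n!\;Y(\ri\xi)\,|\xi|^{-2n-4}\qquad(\xi\ne0).
\]
All derivatives of $(1-\tau)\omega$ of high order are integrable, so $\widehat{\tau\omega}-\widehat\omega$ decreases rapidly for $|\xi|\ge1$. The same applies to $\omega'$. For $|\xi|\ge1$ and up to a rapidly decreasing function, the Fourier transform of the convolution is thus
\[
(-1)^p\,2^{p+2}\pi^2\,n!\,n'!\;Y(\ri\xi)\,\overline{Y'}(-\ri\xi)\,|\xi|^{-2p-8}.
\]
By \eqref{eq:fourier} with $m=p+2$, this is $\widehat\Omega(\xi)$. A tempered distribution whose Fourier transform decreases rapidly outside a compact set is smooth. So the convolution differs from $\Omega$ by a smooth function.
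\end{proof}

\begin{thebibliography}{99}
\bibitem{cz} A.~P. Calder\'on, A. Zygmund: \emph{Local properties of solutions of elliptic partial differential equations.} Studia Math. 20 (1961).
\bibitem{ca} S. Campanato: \emph{Propriet\`a di una famiglia di spazi funzionali.} Ann. Scuola Norm. Sup. Pisa 18 (1964).
\bibitem{c} J. Cioslowski: \emph{Off-diagonal derivative discontinuities in the reduced density matrices of electronic systems.} J. Chem. Phys. 153 (2020).
\bibitem{fhhs1} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T.~\O. S\o rensen: \emph{The electron density is smooth away from the nuclei.} Comm. Math. Phys. 228 (2002).
\bibitem{fhhs2} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T.~\O. S\o rensen: \emph{Analyticity of the density of electronic wavefunctions.} Ark. Mat. 42 (2004).
\bibitem{fhhs3} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T.~\O. S\o rensen: \emph{Non-isotropic cusp conditions and regularity of the electron density of molecules at the nuclei.} Ann. Henri Poincar\'e 8 (2007).
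\bibitem{fhhs4} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T.~\O. S\o rensen: \emph{Analytic structure of many-body Coulombic wave functions.} Comm. Math. Phys. 289 (2009); arXiv:0806.1004.
\bibitem{fso} S. Fournais, A.~V. Sobolev: \emph{Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator.} arXiv:2608.09570.
\bibitem{fs} S. Fournais, T.~\O. S\o rensen: \emph{Estimates on derivatives of Coulombic wave functions and their electron densities.} arXiv:1803.03495.
\bibitem{he} P. Hearnshaw: \emph{Boundedness of the fifth derivative for the one-particle Coulombic density matrix at the diagonal.} arXiv:2301.02848.
\bibitem{hs1} P. Hearnshaw, A.~V. Sobolev: \emph{Analyticity of the one-particle density matrix.} Ann. Henri Poincar\'e 23 (2022).
\bibitem{hs2} P. Hearnshaw, A.~V. Sobolev: \emph{The diagonal behaviour of the one-particle Coulombic density matrix.} arXiv:2207.03963.
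\bibitem{hhs} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, H. Stremnitzer: \emph{Local properties of Coulombic wave functions.} Comm. Math. Phys. 163 (1994), 185--215.
\bibitem{hu} W. Hunziker: \emph{Distortion analyticity and molecular resonance curves.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986).
\bibitem{j} T. Jecko, C. No\^us: \emph{On the analyticity of electronic reduced densities for molecules.} arXiv:2104.14181.
\bibitem{jn1} T. Jecko, C. No\^us: \emph{Limited regularity of a specific electronic reduced density matrix for molecules.} Preprint (2023).
\bibitem{jn2} T. Jecko, C. No\^us: \emph{Regularity of the $(N-1)$-particle electronic reduced density matrix for molecules with fixed nuclei and $N$ electrons.} Lett. Math. Phys. (2025), doi:10.1007/s11005-025-01975-4.
\bibitem{k} T. Kato: \emph{On the eigenfunctions of many-particle systems in quantum mechanics.} Comm. Pure Appl. Math. 10 (1957).
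\bibitem{si} B. Simon: \emph{Schr\"odinger semigroups.} Bull. Amer. Math. Soc. 7 (1982).
\bibitem{so1} A.~V. Sobolev: \emph{Eigenvalue asymptotics for the one-particle density matrix.} Duke Math. J. 171 (2022).
\bibitem{so2} A.~V. Sobolev: \emph{Eigenvalue estimates for the Coulombic one-particle density matrix and the kinetic energy density matrix.} arXiv:2506.16178.
\end{thebibliography}

\end{document}
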